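\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\setlist[enumerate]{itemsep=0pt,parsep=0pt,label=(\roman*)}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\def\FF{\mathbb{F}}
\def\Fp{\mathbb{F}_p}
\def\ZZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\ab{\mathrm{ab}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\eqdef{\overset{\mathrm{def}}{=}}
\def\x{^{\times}}
\def\inv{^{-1}}
\newcommand{\ang}[1]{\langle#1\rangle}

\title{On the modular isomorphism problem for groups with cyclic derived subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be an odd prime and $G$ be a finite $p$-group with cyclic derived subgroup. We prove that the group algebra of $G$ over any field of characteristic $p$ determines the center and the abelianization of $G$ together with the two natural maps between them. We deduce that it determines $G$ whenever the center of $G$ is also cyclic.
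\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ and $H$ be finite $p$-groups and $\FF$ be a field of characteristic $p$. The modular isomorphism problem asks whether an isomorphism of $\FF$-algebras $\FF G\cong\FF H$ forces $G\cong H$ (see \cite{Mar22} for a survey). The answer is negative for $p=2$ by \cite{GLMdR22}, where the groups have cyclic derived subgroup. For odd $p$ the problem is open, even for groups with cyclic derived subgroup.

For such groups there are two lines of positive results. The first assumes that $G$ has two generators. Metacyclic groups are determined by their group algebras (\cite{Bag88}, \cite{San96}, \cite{MS25}). For $p$ odd, $\FF=\Fp$ and $G$ two-generated with $G'$ cyclic, Garc\'ia-Lucas and del R\'io \cite{GLdR23}, continuing \cite{GLdRS23}, determine $G/(G')^{p^3}$ and $G/\gamma_3(G)^p$. This settles the orders up to $p^{11}$ in that class, but leaves open $p-2$ families of order $p^{12}$. The second line allows any number of generators, but assumes that $G$ has nilpotency class two and cyclic center, which forces $G'$ to be cyclic. This case is solved for odd $p$ by Garc\'ia-Lucas and Margolis \cite{GLM23}, and the remaining cases for $p=2$ by Kao and Sun \cite{KS26}.

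For odd $p$, we remove the restriction on the nilpotency class from the second result.

\begin{theorem}\label{Thm intro}
Suppose that $p$ is odd. Let $G$ be a finite $p$-group whose derived subgroup and center are both cyclic. If $\FF G\cong\FF H$ for a group $H$ and a field $\FF$ of characteristic $p$, then $G\cong H$.
\end{theorem}

For example, let $1\leq u\leq p^2$ with $u\not\equiv0,-1\pmod p$. The groups of order $p^{12}$
\[
\big\langle b_1,b_2,a=[b_2,b_1]\ \big|\ a^{p^4}=1,\ a^{b_1}=a,\ a^{b_2}=a^{1+p^2},\ b_1^{p^4}=a^{up^2},\ b_2^{p^4}=a^{p^2}\big\rangle
\]
are pairwise non-isomorphic by \cite{BGLdR23}, and have center $\ang{b_1^{p^2}a}$. While \cite[Thm.~B]{GLdR23} recovers $u$ modulo $p$ from the group algebra, Theorem \ref{Thm intro} recovers $u$ itself.

Theorem \ref{Thm intro} comes from an invariant which needs no assumption on the center. If $p$ is odd and $G'$ is cyclic of order $p^m$, then we have homomorphisms
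\begin{equation}\label{Eq diagram}
\iota:Z(G)\to G/G',\quad z\mapsto zG';\qquad\qquad\pi:G/G'\to Z(G),\quad gG'\mapsto g^{p^m}.
\end{equation}

\begin{theorem}\label{Thm intro diagram}
Suppose that $p$ is odd, that $G'$ is cyclic and that $\FF G\cong\FF H$. Then $H'\cong G'$, and there are isomorphisms $Z(H)\cong Z(G)$ and $H/H'\cong G/G'$ which commute with $\iota$ and $\pi$.
\end{theorem}

The isomorphism types of $G'$, $Z(G)$, $G/G'$, and of the kernel and cokernel of $\iota$, are known invariants here (see \cite[\S2.1,~Prop.~3.4]{MS25}). What is new is the compatibility with both maps. When $Z(G)$ is not cyclic, the commutator map can carry further information, and we do not settle the problem for all groups with cyclic derived subgroup.

\vspace{1em}

The difficulty is that the argument of \cite{GLdR23} compares canonical maps between vector spaces of characteristic $p$, and sees a parameter such as $u$ only modulo $p$. We instead lift a unit of $\FF G$ to the group ring over the Witt vectors and take the constant term of its logarithmic derivative. The result does not depend on the lift, and it is compatible with $p^m$-th powers. This gives a morphism between the diagrams \eqref{Eq diagram} for $H$ and $G$. It need not be invertible. However, we show that it is injective on $\Ker\iota$, and a cancellation argument then produces an isomorphism.

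\subsection*{Organization of the paper}

In \S\ref{Sec delta}, we construct the homomorphism on units just mentioned. In \S\ref{Sec abelian}, we use it to treat abelian groups with a distinguished subgroup. In \S\ref{Sec algebra}, we compute powers and commutators in $\FF G$ and prove Theorem \ref{Thm intro diagram}. In \S\ref{Sec groups}, we study the structure of the groups in Theorem \ref{Thm intro}, which is proved in \S\ref{Sec main}.

\subsection*{Notation}

Throughout, $p$ is an odd prime and $G,H$ are finite $p$-groups. The isomorphisms $\FF G\cong\FF H$ are the $\FF$-points of a scheme of finite type over $\Fp$. By the Nullstellensatz, we may and do assume that $\FF$ is finite. Let $W$ be its ring of Witt vectors. Tensor products are over $\ZZ$, so that $W\otimes A\cong A^{\oplus[\FF:\Fp]}$ naturally in the finite abelian $p$-group $A$.

We write $g^h\eqdef h\inv gh$, $[g,h]\eqdef g\inv g^h$ and $G^{\ab}\eqdef G/G'$. A \textbf{group basis} of $\FF G$ is a subgroup of $(\FF G)\x$ which is an $\FF$-basis. An isomorphism $\FF H\cong\FF G$ makes $H$ a group basis of $\FF G$.

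We use Jacobson's formula \cite[\S V.7]{Jac62}: in an $\Fp$-algebra, $(\sum_iv_i)^p-\sum_iv_i^p$ is a linear combination of Lie monomials of degree $p$ in the $v_i$. Recall that a Lie monomial involving $v_1$ is a linear combination of left-normed brackets beginning with $v_1$.

\section{Logarithmic derivatives of units}\label{Sec delta}

We regard $WG\otimes G^{\ab}$ as a $WG$-bimodule through the first factor, and we write $\bar g$ for the image of $g\in G$ in $G^{\ab}$. Consider the $W$-linear maps
\[
D:WG\to WG\otimes G^{\ab},\quad g\mapsto g\otimes\bar g;\qquad\quad\tau:WG\otimes G^{\ab}\to W\otimes G^{\ab},
\]
where $\tau$ takes the coefficient of $1\in G$. Then $D$ is a derivation, $\tau\circ D=0$, and $\tau(h\omega)=\tau(\omega h)$ for $h\in WG$. In particular, for $c$ in the center of $WG$ we have
\begin{equation}\label{Eq trace}
\tau\big(cD(h^n)\big)=n\,\tau(ch^{n-1}Dh).
\end{equation}
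For $u\in(WG)\x$ we put $\delta(u)\eqdef\tau(u\inv Du)$. The same properties give $\delta(uv)=\delta(u)+\delta(v)$ and $\delta(g)=1\otimes\bar g$. The map $\delta$ is the identity component of the Dennis trace. Logarithmic methods of this kind for $p$-adic group rings are developed in \cite{Oli88}.

\begin{lemma}\label{Lem delta}
\begin{enumerate}
\item The map $\delta$ factors through a homomorphism $\delta_G:(\FF G)\x\to W\otimes G^{\ab}$.
\item If $z\in G$ is central of order $p$, then $\delta_G$ vanishes on $1+(z-1)^2\FF G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). The ring $WG$ is local, so units lift. For $h\in WG$, by \eqref{Eq trace} and $p^n/n\in\ZZ_p$ we have
\[
\delta(1+ph)=\sum_{n\geq1}(-1)^{n-1}p^n\tau(h^{n-1}Dh)=\sum_{n\geq1}(-1)^{n-1}(p^n/n)\,\tau(D(h^n))=0.
\]

(ii). Put $s\eqdef z-1$. Since $s^p\in ps\ZZ[z]$, the element $s^j$ is divisible by $p^{\lfloor(j-1)/(p-1)\rfloor}$ in $\ZZ[z]$. For $h\in WG$ we have $\delta(1+s^2h)=\sum_{n\geq1}(-1)^{n-1}T_n$, where
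\[
T_n\eqdef\tau\big((s^2h)^{n-1}D(s^2h)\big)=\tau(s^{2n}h^{n-1}Dh)+\tau(2s^{2n-1}h^nz\otimes\bar z).
\]
By \eqref{Eq trace} we have $nT_n=0$, so we may assume that $v\eqdef v_p(n)\geq1$. The second term vanishes because $p$ divides $s^{2n-1}$ and kills $\bar z$. Since $2n-1\geq(p-1)(v+1)$, we can write $s^{2n}=pnc$ with $c\in\ZZ_p[z]$. As $pD(c)=0$, the first term equals $\tau(pcD(h^n))=\tau(D(pch^n))=0$.
\end{proof}

By construction, for a subgroup $B\leq G$, the restriction of $\delta_G$ to $(\FF B)\x$ is the composite of $\delta_B$ with $W\otimes B^{\ab}\to W\otimes G^{\ab}$. The corresponding statement for quotients is false in general, but we have the following substitute.

\begin{proposition}\label{Prop delta power}
Let $q$ be a power of $p$ such that $\pi:g\mapsto g^q$ is a homomorphism from $G$ to $Z\eqdef Z(G)$. Then for every unit $\sum_gc_gg$ of $\FF G$ we have
\[
\delta_Z\Big(\sum_gc_g^qg^q\Big)=\pi\Big(\delta_G\Big(\sum_gc_gg\Big)\Big).
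\]
\end{proposition}

\begin{proof}
Scalars are killed by $\delta$, so we may assume that the unit is $1-\sum_ic_ig_i$ with $\sum_ic_i=0$. Let $b_i\in W$ be the Teichm\"uller lift of $c_i$, and put $h\eqdef\sum_ib_ig_i$ and $h_1\eqdef\sum_ib_i^qg_i^q$. The formula for $\delta$ defines a $T$-adically continuous homomorphism on the units of $WG[\![T]\!]$. Since $h$ is topologically nilpotent,
\[
\delta(1-Th)=-\sum_{n\geq1}T^n\tau(h^{n-1}Dh)
\]
is a polynomial in $T$, whose value at $T=1$ is $\delta(1-h)$. The same holds for $1-T^qh_1$ over $Z$.

Every word in an ordered alphabet is uniquely a non-increasing product of Lyndon words (\cite[Thm.~5.1.5]{Lot83}). Hence $(1-Th)\inv$ is the product, in decreasing order, of the elements $(1-T^{|w|}b_wg_w)\inv$. Here $w$ runs over the Lyndon words in the indices $i$, and $b_w,g_w$ are the corresponding products of the $b_i,g_i$. Writing $o(g)$ for the order of $g$, we get
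\[
\delta(1-Th)=-\sum_w\sum_{n\geq1}\big(T^{|w|}b_w\big)^{n\,o(g_w)}\otimes\bar g_w.
\]
Since $\pi$ is a homomorphism, the same computation over $Z$ gives
\[
\delta(1-T^qh_1)=-\sum_w\sum_{n\geq1}\big(T^{|w|}b_w\big)^{nq\,o(g_w^q)}\otimes g_w^q.
\]
If $g_w^q\neq1$, then $q\,o(g_w^q)=o(g_w)$. So $\pi$ maps the first series to the second, and we set $T=1$.
\end{proof}

Let $A$ be a finite abelian $p$-group. For $\varphi\in\Hom(A,\Fp)$, let $\partial_\varphi$ be the derivation of $\FF A$ with $\partial_\varphi(g)=\varphi(g)g$. For $u\in(\FF A)\x$ we put $\lambda_\varphi(u)\eqdef u\inv\partial_\varphi u$. The first part of the next lemma expresses the classical fact that the Cartier operator fixes logarithmic forms.

\begin{lemma}\label{Lem Cartier}
\begin{enumerate}
\item The part of $\lambda_\varphi(u)$ supported on $\Ker\varphi$ is equal to $\lambda_\varphi(u)^p$.
\item If $A$ is elementary abelian and $A_1$ is a group basis of $\FF A$, then $\delta_A$ induces a $W$-linear isomorphism $W\otimes A_1\to W\otimes A$.
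\end{enumerate}
\end{lemma}

\begin{proof}
(i). Write $\partial=\partial_\varphi$ and $\lambda=\lambda_\varphi(u)$. We have $\partial^p=\partial$, so the conjugate operator $u\inv\circ\partial\circ u=\partial+\lambda$ is also equal to its $p$-th power. For these two operators, Jacobson's formula reads $(\partial+\lambda)^p=\partial^p+\lambda^p+\partial^{p-1}(\lambda)$. Hence $\lambda^p=(1-\partial^{p-1})(\lambda)$, which is the assertion.

(ii). Let $\varepsilon$ be the augmentation and $J$ be its kernel. Since $p$-th powers in $\FF A$ are scalars, (i) gives $\varphi(\delta_A(u))=\varepsilon(\lambda_\varphi(u))^p$. Now let $u$ and $\varphi$ run over bases of the elementary abelian groups $A_1$ and $\Hom(A,\Fp)$. Then the $u-1$ form a basis of $J/J^2$, and the $\varepsilon\circ\partial_\varphi$ form a basis of its dual. So the matrix $(\varepsilon(\lambda_\varphi(u)))$ is invertible, and so is its image under Frobenius.
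\end{proof}

\section{Pairs of abelian groups}\label{Sec abelian}

We begin with the cancellation lemma which makes up for the failure of $\delta_G$ to induce isomorphisms in general.

\begin{lemma}\label{Lem cancel}
Let $S$ be a subfunctor of the identity on the category of finite modules over a ring. Let $f:N_1\to N_2$ and $g:N_2\to N_1$ be homomorphisms which are injective on $SN_1$ and $SN_2$ respectively. If $N_1/SN_1\cong N_2/SN_2$, then $N_1\cong N_2$.
\end{lemma}

\begin{proof}
By Fitting's lemma we have $N_i=P_i\oplus Q_i$, where $gf$ (resp.\ $fg$) is bijective on $P_1$ (resp.\ $P_2$) and nilpotent on $Q_1$ (resp.\ $Q_2$). Moreover, $f$ induces $P_1\cong P_2$. Since $gf$ is both injective and nilpotent on $SQ_1$, we have $SQ_1=0$, and likewise $SQ_2=0$. Hence $P_1/SP_1\oplus Q_1\cong P_2/SP_2\oplus Q_2$, and the Krull--Schmidt theorem gives $Q_1\cong Q_2$.
\end{proof}

A pair $(A,B)$, consisting of a finite abelian group and a subgroup, is a representation $B\to A$ of a quiver, hence a module over its path ring. So Lemma \ref{Lem cancel} and the Krull--Schmidt theorem apply to pairs. They apply to diagrams of the shape \eqref{Eq diagram} for the same reason.

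\begin{proposition}\label{Prop pairs}
Let $A_1,A_2$ be finite abelian $p$-groups which are group bases of the same $\FF$-algebra. Let $B_i\leq A_i$ be subgroups with $\FF B_1=\FF B_2$. Then $(A_1,B_1)\cong(A_2,B_2)$.
\end{proposition}

\begin{proof}
Let $p^e$ be the larger of the two exponents. We use induction on $e$, the case $e=0$ being trivial. Put $T_i\eqdef A_i^{p^{e-1}}$. Then $\FF T_1=\FF T_2$, since both are spanned by the $p^{e-1}$-th powers in the algebra. Dividing by the ideal generated by the radical of this subalgebra, we get by induction
\[
(A_1/T_1,B_1T_1/T_1)\cong(A_2/T_2,B_2T_2/T_2).
\]

Since $\delta$ is compatible with subgroups, the $W$-linear extension of $\delta_{A_2}|_{A_1}$ is a morphism of pairs $W\otimes(A_1,B_1)\to W\otimes(A_2,B_2)$. It is injective on $W\otimes T_1$ by Lemma \ref{Lem Cartier}(ii). By symmetry, there is a similar morphism in the other direction. We apply Lemma \ref{Lem cancel}, where $S(B\to A)$ consists of $p^{e-1}A$ and its preimage in $B$. This gives $W\otimes(A_1,B_1)\cong W\otimes(A_2,B_2)$, and we conclude by the Krull--Schmidt theorem.
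\end{proof}

\section{Powers and commutators in the group algebra}\label{Sec algebra}

From now on, $G'=\ang a$ is cyclic of order $p^m>1$. We write $Z\eqdef Z(G)$, and $z_0\eqdef a^{p^{m-1}}$, which is central of order $p$.

Let $g,h\in G$ and write $a^h=a^r$, so that $r\equiv1\pmod p$. For $n\geq1$ we have
\begin{equation}\label{Eq commutator}
[g,h^n]=[g,h]^{1+r+\cdots+r^{n-1}},\qquad v_p(1+r+\cdots+r^{n-1})=v_p(n),
\end{equation}
the latter because $p$ is odd. In particular, $h^{p^j}$ is central modulo $\ang{a^{p^j}}$. By the Hall--Petrescu formula \cite[III.9.4]{Hup67}, $g^{p^m}h^{p^m}$ and $(gh)^{p^m}$ differ by a product of $\binom{p^m}{i}$-th powers of elements of $\gamma_i(G)\leq\ang{a^{p^{i-2}}}$, with $2\leq i\leq p^m$. These powers are trivial since $i-2\geq v_p(i)$. Hence the map $\pi$ in \eqref{Eq diagram} is indeed a homomorphism. We denote the diagram \eqref{Eq diagram} by $\cD(G)$.

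Put $t\eqdef a-1$. The ideal generated by the Lie brackets in $\FF G$ is $I\eqdef t\,\FF G=\FF G\,t$. For $0\leq n<p^m$, the quotient $I^n/I^{n+1}$ is free over $\FF G/I=\FF G^{\ab}$ with basis $t^n$. Following the idea of Sandling's small group algebra \cite{San89}, we work modulo an ideal which is independent of the group basis, namely
\[
K\eqdef I^{2p^{m-1}}=(z_0-1)^2\FF G.
\]
The computation of class sums in the next lemma also appears in \cite[\S\S1-2]{GLdR23}.

\begin{lemma}\label{Lem center}
The center of $\FF G$ is contained in $\FF Z+K$.
\end{lemma}

\begin{proof}
Let $g\in G\setminus Z$. By \eqref{Eq commutator}, some commutator $[g,h]$ generates $\ang{z_0}$. Hence the conjugacy class of $g$ is a union of cosets of $\ang{z_0}$. Its sum is divisible by $(z_0-1)^{p-1}$, and $p-1\geq2$.
\end{proof}

\begin{lemma}\label{Lem powers}
\begin{enumerate}
\item For $c_g\in\FF$ we have $(\sum_gc_gg)^{p^m}\equiv\sum_gc_g^{p^m}g^{p^m}\pmod K$.
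\item For $b\in G'$ and $w\in I^2$ we have $(b+w)^{p^{m-1}}\equiv b^{p^{m-1}}\pmod K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in G$, conjugation by $h^{p^j}$ fixes each $g\in G$ modulo $I^{p^j}$, and fixes $t$ modulo $I^{p^{j+1}}$. Hence the Lie bracket with $h^{p^j}$ maps $I^n$ into $I^{n+p^j}$ for all $n\geq0$. Similarly, since $[G,b]\leq\ang{a^p}$, the Lie bracket with $b^{p^j}$ maps $I^n$ into $I^{n+p^{j+1}}$.

(i). We prove for $j\geq1$ that
\[
\Big(\sum_gc_gg\Big)^{p^j}=\sum_gc_g^{p^j}g^{p^j}+w_j\quad\text{with}\quad w_j\in I^{(p-1)p^{j-1}}.
\]
The case $j=1$ follows from Jacobson's formula. Assume the claim for $j$, put $n\eqdef(p-1)p^{j-1}\leq p^j$, and apply Jacobson's formula to the right-hand side. The Lie monomials not involving $w_j$ lie in $I^{(p-1)p^j}=I^{pn}$. Those involving $w_j$ lie in $I^{n+(p-1)n}$, and so does $w_j^p$. This proves the claim for $j+1$.

(ii). Suppose that $(b+w)^{p^j}=b^{p^j}+w_j$ with $w_j\in I^{2p^j}$. Bracketing with either summand raises the $I$-adic order by at least $2p^j$, and every nonzero Lie monomial of degree $p$ involves $w_j$. Hence $w_{j+1}\in I^{2p^{j+1}}$.
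\end{proof}

For the rest of this section, let $H$ be a group basis of $\FF G$. By \cite[Prop.~3.4]{MS25}, $H'$ is also cyclic of order $p^m$. Therefore, everything above applies to $H$, with the same ideals $I$ and $K$.

\begin{proposition}\label{Prop rigid}
There are a generator $a_H$ of $H'$ and an integer $c$ prime to $p$ such that $a_H\equiv a^c\pmod{I^2}$.
\end{proposition}

\begin{proof}
Write $A\eqdef G^{\ab}$ and define an alternating bilinear form $\omega:A\times A\to\Fp$ by $[g,h]\in a^{\omega(g,h)}\ang{a^p}$. Let $B$ be its radical. We write $\omega=\sum_i(\varphi_i\otimes\psi_i-\psi_i\otimes\varphi_i)$ with $\varphi_i,\psi_i\in\Hom(A/B,\Fp)$, and we define a bracket on $\FF A$ by
\[
\{x,y\}\eqdef\sum_i\big(\partial_{\varphi_i}x\,\partial_{\psi_i}y-\partial_{\psi_i}x\,\partial_{\varphi_i}y\big).
\]
Then $xy-yx\equiv t\{x,y\}\pmod{I^2}$ for $x,y\in\FF G$, as one checks on group elements.

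We choose $u,v\in H$ such that $a_H\eqdef[u,v]$ generates $H'$. Since $a_H-1=u\inv v\inv(uv-vu)$, we have $a_H-1\equiv tf\pmod{I^2}$ with
\begin{equation}\label{Eq f}
f=\sum_i\big(\lambda_{\varphi_i}(u)\lambda_{\psi_i}(v)-\lambda_{\psi_i}(u)\lambda_{\varphi_i}(v)\big)\in\FF A.
\end{equation}
Moreover, $f$ is a unit because $a_H-1$ generates $I$.

First we prove that $f\in\FF B$. Both $a$ and $a_H$ are central modulo $I^p\subseteq I^3$. Taking the Lie bracket of $a_H-1$ with $g\in G$, we get $t^2\{f,g\}=0$ in $I^2/I^3$. Since $p^m\geq3$, this gives $\{f,g\}=0$ for all $g$, which means that $f\in\FF B$.

Next we prove that $f=f^p$. We grade $\FF A$ by $A/B$, written additively. For $\varphi,\psi\in\Hom(A/B,\Fp)$ we have $\partial_\psi\lambda_\varphi(u)=\partial_\varphi\lambda_\psi(u)$. Hence, for $w\neq0$, the component of $\lambda_\varphi(u)$ of degree $w$ has the form $\varphi(w)u_w$ with $u_w$ independent of $\varphi$. The same holds for $v$. So the products of components of degrees $w$ and $-w$ cancel in \eqref{Eq f}. By Lemma \ref{Lem Cartier}(i) and $A^p\leq B$, the component of $\lambda_\varphi(u)$ of degree $0$ is $\lambda_\varphi(u)^p$, and similarly for $v$. Therefore, the component of $f$ of degree $0$ is $f^p$. By the previous paragraph, it is also $f$.

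Since $\FF A$ is local and $f^{p-1}=1$, we conclude that $f=c\in\Fp\x$. Finally, $a^c-1\equiv ct\pmod{I^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm intro diagram}]
If $G$ is abelian, we use Proposition \ref{Prop pairs}. Otherwise, we are in the setting above.

Since $\FF G$ is free over $\FF Z$, the image of $\FF Z$ in $\FF G/K$ is $R\eqdef\FF Z/(z_0-1)^2$. By Lemma \ref{Lem delta}(ii), the homomorphisms $\delta_G$ and $\delta_Z$ are defined on $(\FF G/K)\x$ and $R\x$ respectively. By Lemma \ref{Lem center}, $Z(H)$ maps into $R\x$. Restricting $\delta_Z$ and $\delta_G$, we obtain
\[
\theta:Z(H)\to W\otimes Z,\qquad\psi:H^{\ab}\to W\otimes G^{\ab}.
\]
We have $\iota\theta=\psi\iota$ by construction, and $\theta\pi=\pi\psi$ by Lemma \ref{Lem powers}(i) and Proposition \ref{Prop delta power}. So $(\theta,\psi)$ extends to a $W$-linear morphism $W\otimes\cD(H)\to W\otimes\cD(G)$.

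By Proposition \ref{Prop rigid} and Lemma \ref{Lem powers}(ii), we have $\theta(a_H^{p^{m-1}})=1\otimes z_0^c\neq0$. Since $\Ker\iota=Z(H)\cap H'$ is cyclic, the morphism is injective on $W\otimes\Ker\iota$. By symmetry, there is such a morphism in the other direction.

Let $S$ be the subfunctor which sends a diagram to $(\Ker\iota\rightleftarrows0)$. Since $\iota\pi$ is the $p^m$-th power map, the quotient $\cD(G)/S\cD(G)$ is determined by the pair $(G^{\ab},\iota(Z))$. By Lemma \ref{Lem center}, $\FF\iota(Z)$ is the image of the center of $\FF G$ in $\FF G/I$, and likewise for $H$. Hence $\cD(G)/S\cD(G)\cong\cD(H)/S\cD(H)$ by Proposition \ref{Prop pairs}. Now Lemma \ref{Lem cancel} gives $W\otimes\cD(G)\cong W\otimes\cD(H)$, and the Krull--Schmidt theorem gives $\cD(G)\cong\cD(H)$.
\end{proof}

\section{Groups with cyclic center}\label{Sec groups}

We keep the notation of \S\ref{Sec algebra}, and we assume moreover that $Z$ is cyclic. We write $|Z\cap G'|=p^k$ and $\ell\eqdef m-k$. Central products over $Z$ are denoted by $\circ$.

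The following decomposition is a form of a theorem of Cheng \cite{Che82}.

\begin{lemma}\label{Lem decomposition}
Let $x_1,y_1\in G$ be such that $[x_1,y_1]$ generates $G'$. Put $M\eqdef\ang{x_1,y_1}Z$ and $Q\eqdef C_G(M)$.
\begin{enumerate}
\item We have $G=M\circ Q$ with $Z(M)=Z(Q)=Z$, $|M:Z|=p^{2m}$ and $Q'\leq Z\cap G'$. In particular, the exponent of $Q/Z$ divides $p^k$.
\item There are $z,\zeta,\eta\in Z$, with $z$ of order $p^k$, such that $M$ is isomorphic over $Z$ to
\begin{equation}\label{Eq presentation}
M(z,\zeta,\eta)\eqdef\big\langle Z,x,y\ \big|\ Z\text{ is central},\ x^y=x^{1+p^k}\zeta,\ x^{p^m}=z\zeta^{-p^\ell},\ y^{p^m}=\eta\big\rangle.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\operatorname{Aut}(G')$ is cyclic, we can choose generators $x,y$ of $\ang{x_1,y_1}$ such that $x$ centralizes $G'$ and $y$ acts on it by the power $r=1+p^{k'}$, with $1\leq k'\leq m$. We may take $a=[x,y]$. Conjugation by $x^iy^j$ sends $(x,y)$ to $(xa^{1+r+\cdots+r^{j-1}},ya^{-ir^j})$. By \eqref{Eq commutator}, $M$ therefore acts transitively on $xG'\times yG'$. Since $G$ acts on this set and $Q$ is the stabilizer of $(x,y)$, we get $G=MQ$, and (i) follows.

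We have $Z\cap G'=C_{G'}(y)$, so $k'=k$. The elements $z\eqdef a^{p^\ell}$, $\zeta\eqdef ax^{-p^k}$ and $\eta\eqdef y^{p^m}$ are central and satisfy the relations in \eqref{Eq presentation}. Any group presented as in \eqref{Eq presentation} has order at most $p^{2m}|Z|$, which proves (ii).
\end{proof}

We attach abelian groups, written additively, to such a decomposition. For a $p$-group $Q$ of class at most two, let $L_Q$ be the set $Q$ with Baer's addition $g+h\eqdef gh[h,g]^{1/2}$. With $M,x,y$ as above, we put
\[
L_M\eqdef(Z\oplus\ZZ x\oplus\ZZ y)/(p^mx-z+p^\ell\zeta,\ p^my-\eta),\qquad C\eqdef\ang{p^kx+\zeta}\leq L_M.
\]
Then $C$ is cyclic of order $p^m$ and $C\cap Z=\ang z$. Let $L$ be the sum of $L_M$ and $L_Q$ amalgamated over $Z$. Comparing presentations gives $L/C=G^{\ab}$ and $L_M/C=M/G'$. Under this identification, $\iota$ is induced by the inclusion $Z\leq L$, and $\pi$ by multiplication by $p^m$. We call $(L,Z,C)$ a \textbf{model} of $G$.

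\begin{lemma}\label{Lem lift}
Let $(L_H,Z_H,C_H)$ be a model of another such group $H$ with $|H'|=p^m$. Then every isomorphism $(\theta,\psi):\cD(H)\to\cD(G)$ is induced by an isomorphism $f:(L_H,Z_H,C_H)\to(L,Z,C)$.
\end{lemma}

\begin{proof}
Let $v_i\in L_H$ lift a basis of $L_H/Z_H$, of orders $p^{n_i}\leq p^m$, and let $v_i^*\in L$ lift $\psi(v_i)$. Then $p^{n_i}v_i^*-\theta(p^{n_i}v_i)$ lies in $C$ since $\iota\theta=\psi\iota$, and it is killed by $p^{m-n_i}$ since $\theta\pi=\pi\psi$. So it lies in $p^{n_i}C$, and we can modify $v_i^*$ to make it zero. Then $v_i\mapsto v_i^*$ extends $\theta$ to a homomorphism $f$ lifting $\psi$. It maps $C_H$ into $C$, injectively because $C_H\cap Z_H\neq0$. Hence $f$ is an isomorphism.
\end{proof}

Next we show that $M$ can be recovered from $(L_M,Z,C)$. A \textbf{frame} is a triple $(x,y,a)$ of elements of $L_M$ such that $x,y$ generate $L_M/Z$, the element $a$ generates $C$, and $a-p^kx\in Z$. Its \textbf{parameters} are $(p^\ell a,\,a-p^kx,\,p^my)\in Z^3$.

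\begin{lemma}\label{Lem rank two}
Suppose that $\ell\geq1$. If $(z,\zeta,\eta)$ are the parameters of any frame, then $M\cong M(z,\zeta,\eta)$.
\end{lemma}

\begin{proof}
The assertion holds for the frame used to define $L_M$. Suppose that it holds for $(x,y,a)$. Then it also holds for the following frames, where $w,w'\in Z$, $j,c\in\ZZ$ and $p\nmid c$. The last column gives generators of $M(z,\zeta,\eta)$ over $Z$ which satisfy the relations for the new parameters.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
&new frame&new parameters&generators\\
\hline
(a)&$(x+w,\,y+w',\,a)$&$(z,\ \zeta-p^kw,\ \eta+p^mw')$&$xw,\ yw'$\\
(b)&$(x,\,y+jx,\,a)$&$(z,\ \zeta,\ \eta+jp^mx)$&$x,\ yx^j$\\
(c)&$(x+jp^\ell y,\,y,\,a)$&$(z,\ \zeta-j\eta,\ \eta)$&$xy^{jp^\ell},\ y$\\
(d)&$(cx,\,y,\,ca)$&$(cz,\ c\zeta,\ \eta)$&$x^c,\ y$\\
\hline
\end{tabular}
\end{center}
For (b), we use that $\pi$ is a homomorphism. For (c), we use that $[x,y^{p^\ell}]\in\ang z$, which gives $(xy^{jp^\ell})^{p^k}=x^{p^k}\eta^j$ since $p$ is odd. The assertion also holds for $(cx,cy,ca)$, whose parameters differ from $(z,\zeta,\eta)$ by an automorphism of $Z$. Combining this with (d), it holds for $(x,cy,a)$.

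It remains to connect an arbitrary frame to $(x,y,a)$ by these moves. By (d), we may assume that its last entry is $a$. By (a), only its matrix in $\operatorname{GL}_2(\ZZ/p^m)$ matters, where the rows express the first two entries in terms of $x,y$ modulo $Z$. The first row $(\alpha,\beta)$ is congruent to $(1,0)$ modulo $p^\ell$. We are allowed to add multiples of the first row to the second, to multiply the second row by a unit, and to add $p^\ell\ZZ$-multiples of the second row to the first. First we make the second row $(1,*)$. Adding $1-\alpha$ times this row to the first makes $\alpha=1$. Then we reduce the second row to $(0,1)$, and finally the first row to $(1,0)$.
\end{proof}

We turn to the factor $Q$. Groups of this kind are classified in \cite{Leo74}, and we prove the consequence that we need. The commutator is a non-degenerate alternating form on $Q/Z$ with values in a cyclic group. Choosing a symplectic basis, we write $Q$ as a central product of groups $\ang{v,w}Z$, where $[v,w]$, $vZ$ and $wZ$ have the same order $p^n$. We call such a group \textbf{basic of level $n$}. On it, the $p^n$-th power map is a homomorphism to $Z$, whose image $Y$ contains $Z^{p^n}$. Since $Z$ is cyclic, we may choose $v,w$ such that
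\begin{equation}\label{Eq normal form}
w^{p^n}=1,\qquad v^{p^n}=1\ \text{ if }Y=Z^{p^n},\qquad\ang{v^{p^n}}=Y\ \text{ otherwise}.
\end{equation}
Replacing first $v$ and then $w$ by suitable powers, we see that a basic group is determined over $Z$ by $n$ and $Y$.

\begin{lemma}\label{Lem class two}
Let $Q,Q_1$ be $p$-groups of class at most two with cyclic centers $Z,Z_1$. If $(L_Q,Z)\cong(L_{Q_1},Z_1)$, then every isomorphism $Z\to Z_1$ extends to an isomorphism $Q\to Q_1$.
\end{lemma}

\begin{proof}
Let $v_i,w_i$ be generators of the basic factors of $Q$ as in \eqref{Eq normal form}. Let $\Lambda$ be generated by $Z$ and the $v_i$, and let $U$ be generated by the $w_i$. Both are abelian, and the commutator identifies $U$ with $\Hom(\Lambda/Z,Z)$. Hence $Q=\Lambda\rtimes\Hom(\Lambda/Z,Z)$ with the natural action.

We have $(L_Q,Z)=(\Lambda,Z)\oplus(U,0)$ and $L_Q/Z\cong U\oplus U$. By the Krull--Schmidt theorem, we get $U\cong U_1$ and then $(\Lambda,Z)\cong(\Lambda_1,Z_1)$, with the obvious notation. After composition with a power map, the last isomorphism has the prescribed restriction to $Z$. It then extends to $Q$.
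\end{proof}

Finally, we study how much $Q$ can vary without changing $M\circ Q$. We put $P\eqdef\pi(M)=p^mL_M\leq Z$.

\begin{lemma}\label{Lem complement}
Let $Q_1$ be a $p$-group of class at most two with center $Z$. Suppose that there is an isomorphism $\rho:Q/Z\to Q_1/Z$ with the following property: whenever $\rho(vZ)=v_1Z$ has order $p^n$, we have $v^{p^n}\in v_1^{p^n}Z^{p^n}P$. Then $M\circ Q\cong M\circ Q_1$.
\end{lemma}

\begin{proof}
Let $b$ be the commutator form of $Q$, transported to $Q_1/Z$ by $\rho$. By Lemma \ref{Lem class two}, we may replace $Q_1$ by the set $L_{Q_1}$ with the product $g+h+\frac12b(g,h)$. Then $\rho$ preserves commutators, so it matches the basic factors of $Q$ with basic factors of $Q_1$. We replace these one at a time, by isomorphisms which are the identity on $Z$. So we may assume that $Q,Q_1$ are basic of the same level $n\leq k$, with invariants $Y,Y_1$ satisfying $YP=Y_1P$.

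\vspace{1em}
\noindent\textbf{Case 1.} $Y\nleq P$.

The subgroups of $Z$ form a chain, so $Y=YP=Y_1P=Y_1$. Hence $Q\cong Q_1$ over $Z$.

\vspace{1em}
\noindent\textbf{Case 2.} $Y\leq P$.

Then $Y_1\leq P$ as well, and it suffices to show that $Y$ can be changed to $Z^{p^n}$. Let $v,w$ be as in \eqref{Eq normal form}. We choose $g\in M$ with $g^{p^m}=v^{p^n}$, and put $g_1\eqdef g^{p^{m-n}}$ and $v^*\eqdef vg_1\inv$. Then $(v^*)^{p^n}=1$ and $[v^*,w]=[v,w]$, so $Q^*\eqdef\ang{v^*,w}Z$ is basic with invariant $Z^{p^n}$.

By \eqref{Eq commutator} and $n\leq k$, we have $[M,g_1]\leq\ang{[w,v]}$. So there is a homomorphism $j:M\to\ZZ/p^n$ with $[h,g_1]=[w,v]^{j(h)}$. The map $h\mapsto hw^{j(h)}$ is an isomorphism over $Z$ from $M$ onto a subgroup $M^*$ commuting with $v^*$ and $w$. Since $M^*$ and $Q^*$ generate $M\circ Q$, we get $M\circ Q=M^*\circ Q^*$.
\end{proof}

\section{The main result}\label{Sec main}

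We now combine the lemmas of \S\ref{Sec groups} and deduce Theorem \ref{Thm intro}.

\begin{theorem}\label{Thm main}
Let $G$ and $H$ be finite $p$-groups whose derived subgroups are cyclic of the same order $p^m>1$. Suppose that $Z(G)$ is cyclic and that $\cD(H)\cong\cD(G)$. Then $H\cong G$.
\end{theorem}

\begin{proof}
We fix an isomorphism $(\theta,\psi):\cD(H)\to\cD(G)$ and identify $Z(H)$ with $Z$ by $\theta$. Since $p^k=|\Ker\iota|$, the integers $k$ and $\ell$ are the same for both groups. We choose decompositions $G=M\circ Q$ and $H=M_H\circ Q_H$ as in Lemma \ref{Lem decomposition}, with $x_H,y_H$ the generators of $M_H$ over $Z$. Let $f:L_H\to L$ be given by Lemma \ref{Lem lift}.

\vspace{1em}
\noindent\textbf{Case 1.} $\ell=0$.

Both groups have class two, and $L$ and $L_H$ are the groups $G$ and $H$ with Baer's addition. We conclude by Lemma \ref{Lem class two}.

\vspace{1em}
\noindent\textbf{Case 2.} $\ell\geq1$.

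First we adjust the decomposition of $G$. We have $L/Z=(\ZZ/p^m)^2\oplus L_Q/Z$, where the second summand is killed by $p^{m-1}$. The elements $p^{m-1}f(x_H)$ and $p^{m-1}f(y_H)$ are linearly independent in the $p$-torsion of $L/Z$. Hence $f(x_H),f(y_H)$ generate $L/(pL+L_Q)=G/\Phi(G)Q$. Let $x_1,y_1\in G$ lift $\psi(x_H),\psi(y_H)$. The commutator form with values in $G'/(G')^p$ is nonzero, and it factors through $G/\Phi(G)Q$ because $\ell\geq1$. Therefore, $[x_1,y_1]$ generates $G'$. We replace $M$ by $\ang{x_1,y_1}Z$, and redefine $Q$, $L$ and $f$ accordingly. Then $\psi(M_H/H')=M/G'$, so that $f(L_{M_H})=L_M$.

The frame defining $L_{M_H}$ is mapped by $f$ to a frame of $L_M$ with the same parameters. Hence $M_H\cong M$ by Lemma \ref{Lem rank two}. This isomorphism may be non-trivial on $Z$, but every automorphism of $Z$ extends to $Q_H$ by Lemma \ref{Lem class two}. So we have $H\cong M\circ Q_H$.

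Both $L_Q/Z$ and $f(L_{Q_H})/Z$ are complements of $L_M/Z$ in $L/Z$, which gives an isomorphism $\rho:Q/Z\to Q_H/Z$. Suppose that $\rho(vZ)=v_1Z$ has order $p^n$. Then $v-f(v_1)$ lies in $L_M$ and is killed by $p^n$ modulo $Z$, so it lies in $p^{m-n}L_M+Z$. It follows that $p^nv-p^nv_1\in P+p^nZ$. By Lemma \ref{Lem complement}, we get $G=M\circ Q\cong M\circ Q_H\cong H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm intro}]
We have $|H|=|G|$ by comparing dimensions. If $G$ is abelian, the result follows from Proposition \ref{Prop pairs}. Otherwise, it follows from Theorem \ref{Thm intro diagram} and Theorem \ref{Thm main}.
\end{proof}

\end{document}
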